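\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hyphens]{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\F{{\mathbb{F}}}
\def\V{{\mathfrak{V}}}
\def\rk{{\mathrm{rk}}}
\def\aut{{\mathrm{Aut}}}
\def\UT{{\mathrm{UT}}}
\def\cat{{{}^\frown}}

\begin{document}

\title[Polish groups without free subgroups are CLI]{Polish groups without free subgroups admit a compatible complete left-invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E15, 22A05; Secondary 20E05, 20E10}
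\keywords{CLI group, balanced rank, group law, free subgroup, variety of groups}

\begin{abstract}
Solvable Polish groups are known to be CLI, that is, to admit a compatible complete left-invariant metric. We prove that the same holds for every Polish group with no non-abelian free subgroup. This follows from two bounds on the balanced rank $\rk(G)$ of Allison and Panagiotopoulos:
\begin{enumerate}
\item if a topological group $G$ satisfies a law of length $\ell$, then $\rk(G)\le\ell$;
\item if a Polish group has infinite balanced rank, and in particular if it is not CLI, then a generic sequence of its elements freely generates a dense free subgroup.
\end{enumerate}
We then give a purely algebraic formula for the largest balanced rank of a Polish group in a given variety. For groups of exponent $n$ it equals $n$, so the bound in (1) is attained for every $\ell$.

Finally, we construct a non-CLI Polish group with no discrete non-abelian free subgroup.
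\end{abstract}
\maketitle

\section{Introduction}

A Polish group is {\it CLI} if its topology is induced by a complete left-invariant metric, and {\it TSI} if its topology is induced by a two-sided invariant metric. Actions of CLI groups are much better understood than actions of arbitrary Polish groups. Becker \cite{becker} proved that they satisfy the Glimm--Effros dichotomy and the topological Vaught conjecture, extending the results of Hjorth and Solecki \cite{HS} on nilpotent and TSI groups.

Malicki \cite{malicki} used an ordinal rank to show that the class of CLI groups is not Borel. Ding and Wang \cite{DW1} later arranged the non-archimedean CLI groups into a hierarchy of $\alpha$-CLI groups. Allison and Panagiotopoulos \cite{AP}, building on the ranks of Deissler \cite{deissler} and Malicki, assigned a {\it balanced rank} $\rk(G)$ to every topological group; we recall the definition in Section~2. A Polish group is TSI iff $\rk(G)\le2$, it is CLI iff $\rk(G)<\omega_1$, and every nonzero countable ordinal occurs as a rank. By \cite[Theorem 1.1]{DW2}, a non-archimedean Polish group is $\alpha$-CLI iff $\rk(G)\le1+\alpha$.

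The standard way to deduce that a group is CLI from its algebraic structure is through extensions. Abelian Polish groups are TSI, and the class of CLI groups is closed under extensions \cite{gao}, so solvable Polish groups are CLI. In \cite{DW2}, Ding and Wang bounded the level of a non-archimedean extension in terms of its kernel and quotient, and found a metabelian Polish group of balanced rank $4$. This approach says nothing about a group that does not decompose into simpler pieces. It leads to the following two problems.

\begin{problem}\label{problem 1}
Which algebraic properties of a Polish group force it to be CLI? In particular, is every Polish group that satisfies a law CLI?
\end{problem}

\begin{problem}\label{problem 2}
How large can the balanced rank of a Polish group in a given variety of groups be?
\end{problem}

Our main result is that the absence of free subgroups is enough, and that it even confines a group to the finite levels of the hierarchy.

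\begin{theorem}\label{main}
Every Polish group with no non-abelian free subgroup has finite balanced rank, and hence is CLI.

More precisely, let $G$ be a Polish group of infinite balanced rank; for instance, let $G$ be any Polish group that is not CLI. Then the sequences that freely generate a dense free subgroup of $G$ form a comeager subset of $G^\omega$.
\end{theorem}

This applies to all Polish groups that satisfy a law, that are amenable as abstract groups, that are locally solvable, or that are Engel groups. All of them therefore satisfy the Glimm--Effros dichotomy. (The topological Vaught conjecture for these groups already follows from a theorem of Hjorth \cite{hjorth}: a group for which it fails has a closed subgroup that maps onto $S_\infty$.)

In the other direction, Theorem~\ref{main} gives a single reason why large Polish groups have many free subgroups. This was known for $S_\infty$ by Dixon \cite{dixon}, for oligomorphic groups by Macpherson \cite{macpherson}, and for various other classes in \cite{GK,mann}. The theorem shows that every non-CLI Polish group is {\it almost free} in the sense of Gartside and Knight \cite{GK}.

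Theorem~\ref{main} is deduced from a quantitative statement, which holds for all topological groups.

\begin{theorem}\label{law}
Let $G$ be a topological group, and let $w$ be a reduced word of length $\ell\ge1$ in $k$ variables.
\begin{enumerate}
\item If $w$ is a law of $G$, then $\rk(G)\le\ell$.
\item If the word map $w:G^k\to G$ is constant on a nonempty open set, then $\rk(G)\le\ell+1$.
\end{enumerate}
\end{theorem}

In particular, a non-archimedean Polish group with a law of length $\ell$ is $(\ell-1)$-CLI. For the law $x^n$ the CLI property, though not the bound, is easy: the left completion of $G$ is a topological monoid satisfying $x^n=1$, so it is a group. This argument does not extend to laws involving inverses, which have no meaning in the left completion.

The closest earlier result is a theorem of Ab\'ert \cite{abert}: a permutation group satisfies no law if the pointwise stabilizer of each finite set moves every point outside that set. We borrow his idea of following a point along a word while correcting one generator at a time. His hypothesis, which is also the setting of recent work of Marimon and Pinsker \cite{MP} on mixed identities, is far from necessary for a permutation group to be non-CLI. What is new here is that no such hypothesis is needed, because each letter of the word can be paid for with one unit of balanced rank.

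We next solve Problem~\ref{problem 2}. In Definition~\ref{ladder} we introduce a finite configuration in an abstract group, called a {\it ladder}.

\begin{theorem}\label{variety}
Let $\V$ be a variety of groups other than the variety of all groups, and let $m$ be the largest height of a ladder in a member of $\V$. Then the largest balanced rank of a topological group in $\V$ is $m+1$, and it is attained by a non-archimedean Polish group. This largest rank equals
\begin{enumerate}
\item $c+1$ for nilpotent groups of class at most $c$;
\item $2^d$ for solvable groups of derived length at most $d$;
\item $n$ for groups of exponent dividing $n$.
\end{enumerate}
\end{theorem}

By clause (2), the example of Ding and Wang has the largest rank possible for a metabelian group. By clause (3), the bound in Theorem~\ref{law}(1) is optimal for every $\ell$, and ``finite'' in Theorem~\ref{main} cannot be replaced by any fixed bound.

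Many Roelcke precompact groups contain discrete free subgroups \cite{ibarlucia}, so one might hope for the same in every non-CLI group. This fails.

\begin{theorem}\label{discrete}
There is a non-archimedean Polish group that is not CLI and has no discrete non-abelian free subgroup.
\end{theorem}

\section{Preliminaries}

All topological groups are Hausdorff. We write $V\subseteq_1G$ when $V$ is an open neighborhood of the identity of $G$.

For $V,U\subseteq_1G$, the rank $\rk(V,U)$ is defined in \cite{AP} by the following recursion.
\begin{enumerate}
\item $\rk(V,U)=0$ iff $U\subseteq V$.
\item Otherwise, $\rk(V,U)$ is the least ordinal $\beta>0$ for which there is $W\subseteq_1G$ with $\rk(V,gWg^{-1})<\beta$ for all $g\in U$.
\item If there is no such ordinal, then $\rk(V,U)=\infty$.
\end{enumerate}
The {\it balanced rank} of $G$ is
$$\rk(G)=\sup\{\rk(V,G)+1:V\subseteq_1G\}.$$
We count $\infty$ as an infinite value, larger than every ordinal. We use two results of Allison and Panagiotopoulos.

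\begin{proposition}[{\cite[Proposition 2.3]{AP}}]\label{monotone}
If $V'\subseteq V$ and $U\subseteq U'$, then $\rk(V,U)\le\rk(V',U')$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.2]{AP}}]\label{AP CLI}
A Polish group $G$ is CLI iff $\rk(G)<\infty$, iff $\rk(G)<\omega_1$.
\end{theorem}

It is convenient to regard the elements of $G$ as points on which $G$ acts by left multiplication. For $p\in G$ and $V,U\subseteq_1G$, put
$$r_V(p,U)=\rk(V,p^{-1}Up).$$

\begin{lemma}\label{unfold}
Let $V,U\subseteq_1G$ and $p,g\in G$.
\begin{enumerate}
\item $r_V(gp,U)=r_V(p,g^{-1}Ug)$.
\item $r_V(p,U)\ge1$ iff $p^{-1}hp\notin V$ for some $h\in U$.
\item Let $U$ be symmetric and $1\le n<\omega$. Then $r_V(p,U)\ge n+1$ iff $r_V(p,U)\ge1$ and
$$\forall\,W\subseteq_1G\ \exists\,h\in U\ \bigl(r_V(hp,W)\ge n\bigr).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Clauses (1) and (2) are immediate. For (3), the definition says that $\rk(V,U')\ge n+1$ iff $U'\not\subseteq V$ and for every $W'\subseteq_1G$ there is $g\in U'$ with $\rk(V,gW'g^{-1})\ge n$. Apply this to $U'=p^{-1}Up$. Write $W'=p^{-1}Wp$ and $g=p^{-1}h^{-1}p$ with $h\in U$. Then $gW'g^{-1}=(hp)^{-1}W(hp)$.
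\end{proof}

Every $V\subseteq_1G$ contains the unit ball $\{g:d(g,1)<1\}$ of some continuous left-invariant pseudometric $d$ on $G$ (see \cite[Section 3.3]{AT}). By Proposition~\ref{monotone}, replacing $V$ by this ball does not decrease $r_V$. When $V$ is the unit ball of $d$, Lemma~\ref{unfold}(2) reads
\begin{equation}\label{moves}
r_V(p,U)\ge1\iff\exists\,h\in U\ \bigl(d(hp,p)\ge1\bigr).
\end{equation}
For a finite set $E\subseteq G$ and $\eta>0$, let
$$B(E,\eta)=\{h\in G:\forall\,q\in E\ (d(hq,q)<\eta)\}.$$
This is an open neighborhood of the identity. It is symmetric because $d(h^{-1}q,q)=d(q,hq)$.

Let $F_k$ be the free group on $x_1,\dots,x_k$. A {\it letter} is one of the elements $x_i^{\pm1}$. A nontrivial reduced word $w\in F_k$ is a {\it law} of $G$ if $w(g_1,\dots,g_k)=1$ for all $g_1,\dots,g_k\in G$. A {\it variety} is the class of all groups satisfying a given set of laws. Varieties are closed under subgroups, quotients and direct products. If a subgroup of a topological group lies in a variety, then so does its closure.

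\section{Upper bound from a group law}

In this section we prove Theorem~\ref{law}. Both clauses come from the following proposition.

\begin{proposition}\label{key}
Let $G$ be a topological group, and let $w\in F_k$ be a reduced word of length $\ell\ge1$. Let $U\subseteq_1G$ be symmetric, and suppose that $r_V(p,U)\ge\ell$ for some $V\subseteq_1G$ and $p\in G$. Then for all $a_1,\dots,a_k\in G$, the word map $w$ is not constant on $\prod_{i=1}^kU^\ell a_iU^\ell$.
\end{proposition}

\begin{proof}
We may assume that $V$ is the unit ball of a continuous left-invariant pseudometric $d$. Put $\eta=1/(3\ell^2)$, and write $w=y_\ell\cdots y_1$ as a product of letters.

We identify $k$-tuples in $G$ with homomorphisms $F_k\to G$. Given a homomorphism $\phi$, a letter $y$ and $h\in G$, let $\phi[y,h]$ be the homomorphism with
$$y\mapsto\phi(y)h,\qquad y^{-1}\mapsto h^{-1}\phi(y^{-1}),$$
which agrees with $\phi$ on all other letters.

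We construct points $q_0,\dots,q_{\ell-1}\in G$, elements $h_1,\dots,h_\ell\in U$ and homomorphisms $\phi_0,\dots,\phi_\ell$. For $1\le j\le\ell$ we write
$$U_j=U\cap B(\{q_i:0\le i\le j-2\},\eta),$$
so that $U_1=U$. We will have $h_j\in U_j$ and $\phi_j=\phi_{j-1}[y_j,h_j]$, and we maintain the condition
\begin{equation}\label{invariant}
r_V(q_{j-1},U_j)\ge\ell-j+1.
\end{equation}

Start with $q_0=p$ and $\phi_0(x_i)=a_i$. Then \eqref{invariant} holds for $j=1$.

Suppose that $j<\ell$, that $\phi_{j-1}$ and $q_0,\dots,q_{j-1}$ have been chosen, and that \eqref{invariant} holds for $j$. Note that $U_{j+1}$ is already determined, since it depends only on $q_0,\dots,q_{j-1}$. Let $g=\phi_{j-1}(y_j)$. By Lemma~\ref{unfold}(3) with $W=g^{-1}U_{j+1}g$, there is $h_j\in U_j$ such that
$$r_V(h_jq_{j-1},\,g^{-1}U_{j+1}g)\ge\ell-j.$$
Put $\phi_j=\phi_{j-1}[y_j,h_j]$ and
$$q_j=gh_jq_{j-1}=\phi_j(y_j)q_{j-1}.$$
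By Lemma~\ref{unfold}(1), condition \eqref{invariant} holds for $j+1$.

At the last step we have $r_V(q_{\ell-1},U_\ell)\ge1$. By \eqref{moves} there is $h_\ell\in U_\ell$ with
\begin{equation}\label{last}
d(h_\ell q_{\ell-1},q_{\ell-1})\ge1.
\end{equation}
Put $\phi_\ell=\phi_{\ell-1}[y_\ell,h_\ell]$. This completes the construction.

{\sl Claim.} If $1\le i\le\ell-1$ and $i\le j\le\ell$, then
$$d(\phi_j(y_i)q_{i-1},q_i)\le(j-i)\eta.$$

\begin{proof}[Proof of Claim]
We fix $i$ and use induction on $j$. For $j=i$ the distance is $0$. Let $j>i$.

Case 1: $y_j\ne y_i^{\pm1}$. Then $\phi_j(y_i)=\phi_{j-1}(y_i)$, and the distance does not change.

Case 2: $y_j=y_i$. Then $\phi_j(y_i)=\phi_{j-1}(y_i)h_j$. Since $i-1\le j-2$ and $h_j\in U_j$, we have
$$d(\phi_j(y_i)q_{i-1},\phi_{j-1}(y_i)q_{i-1})=d(h_jq_{i-1},q_{i-1})<\eta.$$
So the distance to $q_i$ grows by less than $\eta$.

Case 3: $y_j=y_i^{-1}$. Then $\phi_j(y_i)=h_j^{-1}\phi_{j-1}(y_i)$. Since $w$ is reduced, $i\le j-2$, and hence $d(h_jq_i,q_i)<\eta$. Therefore
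\begin{align*}
d(\phi_j(y_i)q_{i-1},q_i)&=d(\phi_{j-1}(y_i)q_{i-1},h_jq_i)\\
&\le d(\phi_{j-1}(y_i)q_{i-1},q_i)+\eta.\qedhere
\end{align*}
\end{proof}

Let $\phi$ be either $\phi_{\ell-1}$ or $\phi_\ell$. By the claim, $d(\phi(y_i)q_{i-1},q_i)\le\ell\eta$ for $1\le i\le\ell-1$. Left invariance and the triangle inequality give
$$d(\phi(y_{\ell-1}\cdots y_1)p,\,q_{\ell-1})\le\ell^2\eta=\tfrac13,$$
and hence
$$d(\phi(w)p,\,\phi(y_\ell)q_{\ell-1})\le\tfrac13.$$
On the other hand, \eqref{last} gives
$$d(\phi_\ell(y_\ell)q_{\ell-1},\,\phi_{\ell-1}(y_\ell)q_{\ell-1})=d(h_\ell q_{\ell-1},q_{\ell-1})\ge1.$$
It follows that $d(\phi_\ell(w)p,\phi_{\ell-1}(w)p)\ge\frac13$, so $\phi_\ell(w)\ne\phi_{\ell-1}(w)$.

Each step of the construction multiplies the value of one generator, on the left or on the right, by an element of $U$. So $\phi_{\ell-1}(x_i)$ and $\phi_\ell(x_i)$ lie in $U^\ell a_iU^\ell$ for every $i$.
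\end{proof}

\begin{proof}[Proof of Theorem~\ref{law}]
(1) Apply Proposition~\ref{key} with $U=G$ and $p=1$. Since $w$ is constant on $G^k$, we get $\rk(V,G)\le\ell-1$ for every $V\subseteq_1G$. Thus $\rk(G)\le\ell$.

(2) Suppose that $w$ is constant on an open set $O$ containing $(a_1,\dots,a_k)$. Choose a symmetric $U\subseteq_1G$ with $\prod_iU^\ell a_iU^\ell\subseteq O$. By Proposition~\ref{key}, $\rk(V,gUg^{-1})<\ell$ for all $V\subseteq_1G$ and $g\in G$. So $U$ witnesses that $\rk(V,G)\le\ell$ for every $V$. Thus $\rk(G)\le\ell+1$.
\end{proof}

\section{Positive Results}

We now prove the main theorem and derive some consequences.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a Polish group of infinite balanced rank. For each nontrivial $w\in F_k$, the set
$$Z_w=\{\bar g\in G^k:w(\bar g)=1\}$$
is closed, and it has empty interior by Theorem~\ref{law}(2). The projection $G^\omega\to G^k$ is continuous and open, so the preimage of $Z_w$ in $G^\omega$ is nowhere dense. There are only countably many words. Hence the sequences that freely generate a free group form a comeager subset of $G^\omega$. The sequences with dense range also form a comeager set, and the second assertion follows.

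By the Baire category theorem, such a group $G$ contains a free subgroup on infinitely many generators. So a Polish group with no non-abelian free subgroup has finite balanced rank. It is CLI by Theorem~\ref{AP CLI}.
\end{proof}

The same proof shows that if $\rk(G)>\ell+1$, then a generic tuple in $G$ satisfies no nontrivial relation of length at most $\ell$.

For a Polish $G$-space $X$, we denote the orbit equivalence relation by $E_G^X$. Recall that $E_0$ is the relation of eventual equality on $2^\omega$.

\begin{corollary}
Let $G$ be a Polish group with no non-abelian free subgroup, and let $X$ be a Polish $G$-space.
\begin{enumerate}
\item Either $E_G^X$ is smooth, or $E_0$ is Borel reducible to $E_G^X$.
\item There is an orbit equivalence relation of a CLI group, independent of $G$ and $X$, that is not Borel reducible to $E_G^X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Becker \cite{becker} proved the dichotomy (1) for all CLI groups. Allison and Panagiotopoulos \cite[Corollary 1.7 and Theorem 1.8]{AP} constructed an action of a CLI group whose orbit equivalence relation is not Borel reducible to that of any Polish group of balanced rank at most $\omega$. Both results apply by Theorem~\ref{main}.
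\end{proof}

\begin{corollary}
In each of the following groups, a generic sequence freely generates a dense free subgroup:
\begin{enumerate}
\item $\aut(M)$, where $M$ is a countable structure in a countable language whose Scott sentence has an uncountable model;
\item any locally Roelcke precompact Polish group that is not locally compact.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to see that these groups are not CLI. For (1) this is a theorem of Gao \cite{gao}. For (2), a CLI group is complete in the Roelcke uniformity by \cite[Theorem 11.4]{RD}, so its Roelcke precompact subsets have compact closure; see also \cite{zielinski}.
\end{proof}

Theorem~\ref{law} also has consequences for groups that are not Polish. Recall that a filter $\mathcal F$ on $G$ is {\it left Cauchy} if for every $V\subseteq_1G$ there is $A\in\mathcal F$ with $A^{-1}A\subseteq V$. It is {\it right Cauchy} if the same holds with $AA^{-1}$. The first clause below uses the argument for the metrizable case from \cite{AP}.

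\begin{corollary}
\begin{enumerate}
\item In a topological group satisfying a law, every left Cauchy filter is right Cauchy. Thus such a group has a Weil completion.
\item Let $\Gamma$ be a group of isometries of a complete metric space. If $\Gamma$ satisfies a law, then every pointwise limit of a net in $\Gamma$ is surjective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\mathcal F$ be a left Cauchy filter on such a group $G$, and let $V\subseteq_1G$. Consider the pairs $(g,U)$ with $g\in G$, $U\subseteq_1G$ and $gU\in\mathcal F$. Choose one for which $\beta=\rk(V,gUg^{-1})$ is least. The pair $(1,G)$ and Theorem~\ref{law} show that $\beta$ is finite.

Suppose that $\beta>0$. Then there is $W\subseteq_1G$ such that $\rk(V,g'Wg'^{-1})<\beta$ for all $g'\in gU$. Choose $A\in\mathcal F$ with $A\subseteq gU$ and $A^{-1}A\subseteq W$, and take $g'\in A$. Then $g'W\supseteq A$, so $g'W\in\mathcal F$. This contradicts the minimality of $\beta$.

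Hence $\beta=0$, that is, $gU\subseteq Vg$. So $(gU)(gU)^{-1}\subseteq VV^{-1}$. Since $V$ was arbitrary, $\mathcal F$ is right Cauchy.

(2) Give $\Gamma$ the topology of pointwise convergence, and suppose that $g_i\to j$ pointwise. The net $(g_i)$ is left Cauchy, so it is right Cauchy by (1). Hence for each point $x$ the net $(g_i^{-1}x)$ is Cauchy. Its limit $x'$ satisfies $j(x')=x$.
\end{proof}

\section{The rank of a variety}

In this section we show that the largest balanced rank in a variety is determined by a configuration that involves no topology.

\begin{definition}\label{ladder}
Let a group $\Gamma$ act on a set $X$. Let $z\in X$ and $h_1,\dots,h_m\in\Gamma$, where $m\ge1$. For $0\le k\le m$, put
$$X_k=\langle h_1,\dots,h_k\rangle\cdot z,\qquad z_k=h_k\cdots h_1z.$$
We call $(h_1,\dots,h_m)$ a {\it ladder of height $m$} at $z$ if
\begin{enumerate}
\item[(L1)] $h_k$ fixes $X_{k-2}$ pointwise for $2\le k\le m$;
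\item[(L2)] $z_m\notin X_{m-1}$.
\end{enumerate}
We say that $\Gamma$ {\it has a ladder of height $m$} if this happens for some action of $\Gamma$. By convention, every group has a ladder of height $0$.
\end{definition}

In a ladder we have
\begin{equation}\label{strict}
z_k\notin X_{k-1}\qquad(1\le k\le m).
\end{equation}
Indeed, if $k<m$ and $z_k\in X_{k-1}$, then $z_{k+1}=z_k\in X_k$ by (L1). Repeating this contradicts (L2). In particular, every initial segment of a ladder is a ladder.

\begin{example}\label{unitriangular}
Let $p$ be a prime and $n\ge2$. The group $\UT_n(\F_p)$ of lower unitriangular matrices acts on $\F_p^n$, with basis $e_1,\dots,e_n$. For $1\le k<n$, let $h_kv=v+v_ke_{k+1}$, and let $z=e_1$. Then $X_k$ lies in the span of $e_1,\dots,e_{k+1}$, and $z_k=e_1+\dots+e_{k+1}$. So $(h_1,\dots,h_{n-1})$ is a ladder of height $n-1$.
\end{example}

\begin{theorem}\label{equivalence}
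Let $\V$ be a variety of groups and $1\le m<\omega$. The following are equivalent:
\begin{enumerate}
\item some group in $\V$ has a ladder of height $m$;
\item some non-archimedean Polish group $G\in\V$ has $\rk(G)>m$;
\item some topological group $G\in\V$ has $\rk(G)>m$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $(h_1,\dots,h_m)$ be a ladder at $z\in X$ in a group $\Gamma\in\V$. Let $I=\omega^m$ be the set of $m$-tuples of natural numbers. For $1\le k\le m$ and $\sigma\in\omega^k$, define $g_\sigma\in\Gamma^I$ by
$$g_\sigma(s)=\begin{cases}h_k,&\text{if $s$ extends $\sigma$,}\\1,&\text{otherwise.}\end{cases}$$
Let $\Lambda$ be the countable group generated by all the $g_\sigma$. It acts coordinatewise on $X^I$. Let $\bar z\in X^I$ be the constant function $z$, and let $Y=\Lambda\cdot\bar z$. Define $G$ to be the closure of the image of $\Lambda$ in $\mathrm{Sym}(Y)$. Then $G$ is a non-archimedean Polish group in $\V$. We use the same symbols for elements of $\Lambda$ and their images in $G$.

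{\sl Claim.} Let $\sigma\in\omega^k$ with $0\le k\le m-2$, and let $W\subseteq_1G$. There is $n\in\omega$ such that $g_{\sigma\cat n\cat n'}\in W$ for all $n'\in\omega$.

\begin{proof}[Proof of Claim]
The set $W$ contains the pointwise stabilizer of finitely many points $u\bar z$ with $u\in\Lambda$. Write these elements $u$ as words in the generators. Let $n$ be larger than every entry of every $\tau$ such that $g_\tau$ occurs in one of these words.

Suppose that $s\in I$ extends $\sigma\cat n\cat n'$. If one of these $\tau$ is an initial segment of $s$, then it has length at most $k$. So $u(s)z\in X_k$, and this point is fixed by $g_{\sigma\cat n\cat n'}(s)=h_{k+2}$. At all other coordinates $g_{\sigma\cat n\cat n'}$ is trivial. Hence it fixes each $u\bar z$.
\end{proof}

Let $V$ be the stabilizer of $\bar z$ in $G$. Define $p_\emptyset=1$ and $p_{\sigma\cat n}=g_{\sigma\cat n}p_\sigma$. If $\sigma\in\omega^k$ and $s$ extends $\sigma$, then $(p_\sigma\bar z)(s)=z_k$. We prove the following by downward induction on $k<m$:
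\begin{quote}
if $\sigma\in\omega^k$, and $U\subseteq_1G$ is symmetric and contains $g_{\sigma\cat n}$ for all $n$, then $r_V(p_\sigma,U)\ge m-k$.
\end{quote}
By \eqref{strict} we have $z_{k+1}\ne z_k$, so $g_{\sigma\cat0}$ moves $p_\sigma\bar z$. Thus $r_V(p_\sigma,U)\ge1$, which settles the case $k=m-1$.

Now let $k\le m-2$ and $W\subseteq_1G$. Take $n$ as in the claim for $W\cap W^{-1}$. The induction hypothesis and Proposition~\ref{monotone} give
$$r_V(g_{\sigma\cat n}p_\sigma,W)\ge r_V(p_{\sigma\cat n},W\cap W^{-1})\ge m-k-1.$$
Since $g_{\sigma\cat n}\in U$, Lemma~\ref{unfold}(3) yields $r_V(p_\sigma,U)\ge m-k$.

Taking $\sigma=\emptyset$ and $U=G$, we obtain $\rk(V,G)\ge m$. So $\rk(G)>m$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Choose $V\subseteq_1G$ with $\rk(V,G)\ge m$. We may assume that $V$ is the unit ball of a continuous left-invariant pseudometric $d$.

For each integer $t\ge1$ we choose elements $h_1^t,\dots,h_m^t\in G$. Write $p_k^t=h_k^t\cdots h_1^t$, with $p_0^t=1$. Let $E_k^t$ be the finite set of values of words of length at most $t$ in $h_1^t,\dots,h_k^t$, with $E_0^t=\{1\}$. Put
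$$U_1^t=G,\qquad U_k^t=B(E_{k-2}^t,1/t)\quad(k\ge2).$$
We maintain the condition $r_V(p_{k-1}^t,U_k^t)\ge m-k+1$, which holds for $k=1$. If $k<m$, then $U_{k+1}^t$ is determined before $h_k^t$ is chosen. So by Lemma~\ref{unfold}(3) we can choose $h_k^t\in U_k^t$ with $r_V(p_k^t,U_{k+1}^t)\ge m-k$. Finally, by \eqref{moves} we can choose $h_m^t\in U_m^t$ with $d(p_m^t,p_{m-1}^t)\ge1$.

Let $\Gamma\in\V$ be the group of all sequences $(u_t)_{t\ge1}$ in $G$. Let $X$ be the quotient of $\Gamma$ obtained by identifying $(u_t)$ and $(v_t)$ whenever $d(u_t,v_t)\to0$. Since $d$ is left-invariant, $\Gamma$ acts on $X$ by left multiplication. Let $z$ be the class of the identity, and put $h_k=(h_k^t)_t$. The choice of $U_k^t$ gives (L1), and the choice of $h_m^t$ gives $z_m\ne z_{m-1}$.

To obtain (L2), let $\Gamma\times\Gamma\in\V$ act on $X\times X$. Consider the point $(z,z)$ and the elements
$$(h_1,h_1),\ \dots,\ (h_{m-1},h_{m-1}),\ (h_m,1).$$
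For $k<m$, the orbit under the first $k$ of these elements is the diagonal of $X_k\times X_k$. So (L1) still holds. The last point is $(z_m,z_{m-1})$, which is off the diagonal, so (L2) holds as well.
\end{proof}

To compute heights of ladders, we use the fact that two consecutive steps can be merged into a commutator.

\begin{lemma}\label{merge}
Let $(h_1,\dots,h_m)$ be a ladder at $z$, and let $1\le k<m$. For $1\le i\le m-1$, put
$$h_i'=\begin{cases}h_i,&\text{if }i<k,\\ h_k^{-1}h_{k+1}h_kh_{k+1}^{-1},&\text{if }i=k,\\ h_k^{-1}h_{i+1}h_k,&\text{if }i>k.\end{cases}$$
Then $(h_1',\dots,h_{m-1}')$ is a ladder at $z$.
\end{lemma}

\begin{proof}
Let $X_i'$ and $z_i'$ be the orbits and points of the new sequence. Then $X_i'=X_i$ for $i<k$, and $X_i'\subseteq X_{i+1}$ for all $i$.

Condition (L1) is clear for $i<k$. For $i=k\ge2$, both $h_k$ and $h_{k+1}$ fix $X_{k-2}$ pointwise. For $i>k$, the set $X_{i-2}'$ is contained in $X_{i-1}$. The latter set is invariant under $h_k$ and is fixed pointwise by $h_{i+1}$, so $h_i'$ fixes it pointwise.

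Since $h_{k+1}$ fixes $z_{k-1}$, we have $z_k'=h_k^{-1}z_{k+1}$. It follows that $z_{m-1}'=h_k^{-1}z_m$. The set $X_{m-1}$ is invariant under $h_k$, contains $X_{m-2}'$, and does not contain $z_m$. This gives (L2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variety}]
The variety $\V$ has a law, so the balanced ranks of its topological members have a finite bound by Theorem~\ref{law}. The first assertion now follows from Theorem~\ref{equivalence}, together with the fact that the trivial group has rank $1$.

(1) Suppose that $\Gamma$ has a ladder of height $m\ge1$. Apply Lemma~\ref{merge} $m-1$ times with $k=1$. The result is a ladder of height $1$. Its only entry is nontrivial and lies in the $m$-th term $\gamma_m(\Gamma)$ of the lower central series. So a group of class at most $c$ has no ladder of height $c+1$. On the other hand, $\UT_{c+1}(\F_2)$ has class $c$, and it has a ladder of height $c$ by Example~\ref{unitriangular}.

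(2) Suppose that $\Gamma$ has a ladder of height $2n$. Apply Lemma~\ref{merge} with $k=1,2,\dots,n$ in turn. The result is a ladder of height $n$ in $[\Gamma,\Gamma]$. So a group of derived length at most $d$ has no ladder of height $2^d$. On the other hand, $\UT_{2^d}(\F_2)$ has derived length $d$, and it has a ladder of height $2^d-1$.

(3) The upper bound is Theorem~\ref{law}(1) for the word $x^n$. The lower bound is Theorem~\ref{burnside} below.
\end{proof}

\section{Negative Results}

We now show that our results cannot be strengthened in two natural directions. First, the bound in Theorem~\ref{law}(1) cannot be lowered for any length.

\begin{theorem}\label{burnside}
For every $n\ge1$ there is a non-archimedean Polish group $G$ that satisfies the law $x^n$ and has $\rk(G)=n$.
\end{theorem}

The proof needs a separate construction, which is given in Section~7. Second, the free subgroups in Theorem~\ref{main} cannot be required to be discrete. Here we use the theorem of Brin and Squier \cite{BS}: the group of increasing piecewise linear homeomorphisms of a compact interval, with finitely many breakpoints, has no non-abelian free subgroup.

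\begin{proof}[Proof of Theorem~\ref{discrete}]
Let $G$ be the group of increasing homeomorphisms $g$ of $\R$ such that
\begin{enumerate}
\item[(a)] $g$ is the identity on some ray $(-\infty,b]$;
\item[(b)] $g$ is piecewise linear with rational slopes and rational breakpoints, and has finitely many breakpoints in each bounded interval.
\end{enumerate}
For $a\in\R$, let $G_a$ be the subgroup of elements that fix $(-\infty,a]$ pointwise. Since $gG_ag^{-1}=G_{g(a)}$, these subgroups form a neighborhood basis of the identity for a Hausdorff group topology.

Two elements lie in the same left coset of $G_a$ iff they agree on $(-\infty,a]$. There are only countably many such restrictions, so $G$ is second countable. If both $(g_n)$ and $(g_n^{-1})$ are eventually constant on every ray $(-\infty,a]$, then their limits are mutually inverse elements of $G$. So $G$ is complete in the two-sided uniformity. Hence $G$ is a non-archimedean Polish group.

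Let $j$ be the continuous function that is the identity on $(-\infty,0]$ and has slope $2^{-n}$ on $[n,n+1]$ for each $n\in\omega$. Let $g_n\in G$ agree with $j$ on $(-\infty,n]$ and have slope $1$ afterwards. Then $g_n^{-1}g_m\in G_n$ for $m\ge n$, so $(g_n)$ is left Cauchy. It has no limit in $G$, because $j$ is bounded above. Thus $G$ is not CLI.

Suppose that $G$ has a discrete non-abelian free subgroup. Then there are a subgroup $K$, free on two generators, and $a\in\R$ with $K\cap G_a=\{1\}$. Choose $b<a$ with $K\subseteq G_b$.

Case 1: $K$ fixes some point $t\ge a$. Then restriction to $[b,t]$ is injective on $K$. This contradicts the theorem of Brin and Squier.

Case 2: $K$ has a largest fixed point $t$, with $b\le t<a$. The group $[K,K]$ is free and non-abelian, so by the same theorem some nontrivial $f\in[K,K]$ is the identity on $[b,t]$. The right derivative at $t$ is a homomorphism from $K$ to an abelian group, so it equals $1$ at $f$. Hence $f\in G_{t+\varepsilon}$ for some $\varepsilon>0$. The $K$-orbit of $t+\varepsilon$ is unbounded above, since otherwise its supremum would be a fixed point larger than $t$. Choose $g\in K$ with $g(t+\varepsilon)\ge a$. Then $gfg^{-1}$ is a nontrivial element of $K\cap G_a$, a contradiction.
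\end{proof}

A {\it mixed identity} of $G$ is a nontrivial element of $G*F_k$ that evaluates to $1$ on all of $G^k$. It is {\it non-singular} if its image in $F_k$ is nontrivial. Proposition~\ref{key} concerns words without constants, and we do not know whether constants can be allowed. A negative answer to the next question would extend both Theorem~\ref{law} and the result of \cite{MP} on groups with no algebraicity.

\begin{question}
Can a topological group of infinite balanced rank satisfy a non-singular mixed identity?
\end{question}

\section{Proof of Theorem~\ref{burnside}}

We need a group of exponent dividing $n$ with a ladder of height $n-1$. For prime $n$, Example~\ref{unitriangular} provides one. For composite $n$ we combine two ladders in a wreath product, inserting a full copy of one before and after each step of the other. For two ladders of height $1$, this gives the three steps seen in the metabelian example of \cite[Section 7]{DW2}.

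\begin{lemma}\label{wreath}
Suppose that $A$ has a ladder of height $r\ge1$ and $B$ has a ladder of height $s\ge1$. Then some extension of a direct power of $A$ by a direct power of $B$ has a ladder of height $(r+1)(s+1)-1$.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_r)$ be a ladder at $z\in Z$, with orbits $Z_i$ and points $z_i$. Let $(b_1,\dots,b_s)$ be a ladder at $y\in Y$, with orbits $Y_j$ and points $y_j$. Add to $Z$ a new point $*$ that is fixed by $A$. Put $Z_{-1}^*=\{*\}$, and $Z_i^*=Z_i\cup\{*\}$ for $i\ge0$.

Let $P=Y^{r+1}$, and write its elements as $p=(p_0,\dots,p_r)$. The group $\Gamma=A^P\rtimes B^{r+1}$ acts on the set of functions $f:P\to Z\cup\{*\}$. Here $A^P$ acts pointwise, and $b\in B^{r+1}$ acts by $(bf)(p)=f(b^{-1}p)$. The base point is
$$f_{0,0}(p)=\begin{cases}z,&\text{if }p_0=y,\\ *,&\text{otherwise.}\end{cases}$$

Order the pairs $(i,j)$ with $0\le i\le r$ and $0\le j\le s$ lexicographically. For $(i,j)\ne(0,0)$, define $h_{i,j}\in\Gamma$ as follows.
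\begin{enumerate}
\item[(i)] If $j\ge1$, then $h_{i,j}$ is the element $b_j$ of the $i$-th factor of $B^{r+1}$.
\item[(ii)] If $j=0$, then $h_{i,0}\in A^P$ equals $a_i$ at those $p$ with $p_{i-1}=y_s$ and $p_i=y$, and equals $1$ elsewhere.
\end{enumerate}
There are $(r+1)(s+1)-1$ such elements. We show that, in this order, they form a ladder at $f_{0,0}$.

Let $S_{i,j}$ be the set of functions $f$ such that
\begin{enumerate}
\item[(a)] $f$ takes values in $Z_i^*$ and depends only on $p_0,\dots,p_i$;
\item[(b)] on the set $\{p:p_i\notin Y_j\}$, $f$ takes values in $Z_{i-1}^*$ and depends only on $p_0,\dots,p_{i-1}$.
\end{enumerate}
Clearly $f_{0,0}\in S_{i,j}$. Moreover, $S_{i,j}$ is invariant under $h_{i',j'}^{\pm1}$ whenever $(i',j')\le(i,j)$, for the following reasons.
\begin{itemize}
\item If $i'<i$, then $h_{i',j'}$ involves only the coordinates $p_0,\dots,p_{i-1}$, and it preserves the sets of values $Z_{i-1}^*$ and $Z_i^*$.
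\item The element $h_{i,0}$ involves only $p_{i-1}$ and $p_i$, preserves $Z_i^*$, and is trivial where $p_i\notin Y_j$.
\item If $1\le j'\le j$, then $h_{i,j'}$ acts only on the coordinate $p_i$, and $b_{j'}$ preserves $Y_j$.
\end{itemize}
Hence $S_{i,j}$ contains the orbit of $f_{0,0}$ under the group generated by all $h_{i',j'}$ with $(i',j')\le(i,j)$.

To prove (L1), it suffices to check that each $h_{i,j}$ with $(i,j)>(0,1)$ fixes pointwise the set $S_{i',j'}$, where $(i',j')$ comes two places before $(i,j)$.

Case 1: $j\ge2$. Then $(i',j')=(i,j-2)$. The element $b_j$ fixes $Y_{j-2}$ pointwise and permutes its complement. By (b), $h_{i,j}$ fixes every $f\in S_{i,j-2}$.

Case 2: $j=1$ and $i\ge1$. Then $(i',j')=(i-1,s)$. By (a), the members of $S_{i-1,s}$ do not depend on $p_i$, so $h_{i,1}$ fixes them.

Case 3: $j=0$. Then $(i',j')=(i-1,s-1)$. The element $h_{i,0}$ is nontrivial only at points $p$ with $p_{i-1}=y_s$, and $y_s\notin Y_{s-1}$. By (b), each $f\in S_{i-1,s-1}$ takes a value in $Z_{i-2}^*$ at such a point. This value is fixed by $a_i$.

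To prove (L2), let $f_{i,j}$ be the result of applying to $f_{0,0}$ the elements up to $h_{i,j}$, in order. We claim that
\begin{equation}\label{track}
f_{i,j}(p)=z_i\quad\text{whenever }p_0=\dots=p_{i-1}=y_s\text{ and }p_i=y_j.
\end{equation}
This is clear for $(0,0)$. The step from $(i,j-1)$ to $(i,j)$ holds because $b_j^{-1}y_j=y_{j-1}$. The step from $(i-1,s)$ to $(i,0)$ holds because $a_iz_{i-1}=z_i$.

By \eqref{track}, $f_{r,s}(y_s,\dots,y_s)=z_r$. Since $y_s\notin Y_{s-1}$ and $z_r\notin Z_{r-1}^*$, the function $f_{r,s}$ violates condition (b) for $S_{r,s-1}$. So it is not in the orbit of $f_{0,0}$ under the group generated by all the elements except the last one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{burnside}]
For $n=1$ take the trivial group. We show by induction on $n\ge2$ that some group of exponent dividing $n$ has a ladder of height $n-1$.

If $n=p$ is prime, take $\UT_p(\F_p)$. It has such a ladder by Example~\ref{unitriangular}. It has exponent $p$, because $(1+N)^p=1+N^p=1$ for every strictly lower triangular $p\times p$ matrix $N$ over $\F_p$.

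If $n=n_1n_2$ with $n_1,n_2\ge2$, apply Lemma~\ref{wreath} to the groups already obtained for $n_1$ and $n_2$. The resulting extension has exponent dividing $n_1n_2$ and a ladder of height $n_1n_2-1$.

By Theorem~\ref{equivalence}, there is a non-archimedean Polish group $G$ that satisfies $x^n$ and has $\rk(G)\ge n$. By Theorem~\ref{law}(1), $\rk(G)=n$.
\end{proof}

\end{document}
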